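# A Short Proof of the Disclosure Limit under Perfect Sample Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disclosure mapping has perfect sample privacy if its output is independent of each entry of a dataset. Rassouli, Rosas and Gündüz showed that, when the entries are conditionally i.i.d. observations of a latent feature, the most that such a mapping can reveal about the feature converges to a single-letter quantity. Their proof uses typical sets, an auxiliary optimization problem and two long total variation estimates. We prove the same theorem, with no added hypothesis, from a textbook compactness fact and one inequality: the empirical distribution of $n$ samples has mean-square error at most $1/n$. The argument also shows that the distance to the limit is $O(n^{-1/2})$.

**Index Terms:** Perfect privacy, synergistic disclosure, latent features, posterior sampling

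## I. Introduction

### A. Context

A released variable can be independent of every record in a dataset and still say a great deal about the dataset as a whole. Rassouli, Rosas and Gündüz [1] built a theory of data disclosure on this fact, and their capacity was later adopted as a measure of statistical synergy [2].

Enlarging the dataset has two opposite effects on this capacity: each new sample brings information, and each brings one more privacy constraint. The capacity need not be monotone in the number of samples [1, Table I], so even the existence of a limit needs proof. The main asymptotic theorem of [1] establishes and identifies that limit. Our goal is to prove it briefly.

### B. Scenario and related work

A curator holds samples $X^n=(X_1,\dots,X_n)$ that are i.i.d. given a latent feature $W$. She releases a randomized function $Y$ of $X^n$, which must be independent of each $X_i$. The largest possible value of $I(W;Y)$ is denoted by $I_s(W,X^n)$. Theorem 3 of [1] states that
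$$\lim_{n\to\infty}I_s(W,X^n)=C_1(0).$$
Here $C_1(0)$ is the utility available to a curator who sees only the conditional distribution of the samples and must protect a single sample. This is the output perturbation model of [3] under perfect privacy, as studied in [4], [5].

The proof in [1], the only one known to us, has four parts:

1. A decoder based on robust typicality is built (proof of Theorem 2).
2. An auxiliary capacity $J(W,X^n)$ is compared with $I_s$ in total variation (Appendix B).
3. A second typicality argument shows that little is leaked about a fresh sample (Appendix C).
4. The privacy–utility curve is shown to be continuous at zero leakage (Appendix D).

All numbering refers to the arXiv version of [1].

### C. Contributions

We replace the first three parts with one variance bound, used once in each direction. For achievability, the curator draws a parameter from its posterior and acts as if it were the true one, which preserves privacy exactly. For the converse, privacy fixes the conditional mean of the empirical distribution given $Y$, and Jensen's inequality transfers this constraint to the parameter. The fourth part reduces to the compactness of a convex hull. No result of [1] is assumed.

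The ingredients have precedents. Averaging a channel over the posterior occurs in [1, Appendix B], and averaging the privacy constraints over the samples occurs in [1, Appendix C]. Posterior sampling is a familiar mechanism in differential privacy [6], and the equality in distribution that we use for it is standard in Bayesian statistics. The convex hull argument is due to Witsenhausen and Wyner [7]; see [8] for general functionals. Our contribution is to combine these in mean square, so that typical sets and the auxiliary problem are no longer needed.

Section II gives the definitions. Section III gives, for completeness, a compact proof of the linear programming (LP) theorem of [1]. Section IV proves the limit theorem and does not depend on Section III. Section V concludes, and the Appendix bounds the speed of convergence.

### D. Notation

Alphabets are finite, and letters of probability zero are discarded. A probability mass function (pmf) on $\mathcal Z$ is viewed as a vector in the simplex $\mathcal P(\mathcal Z)$, and $H(q)$ is the entropy of the pmf $q$. The point mass at $z$ is $e_z$, the Euclidean norm is $\|\cdot\|$, and $[n]=\{1,\dots,n\}$. Logarithms are to base 2.

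## II. Definition and basic properties

**Definition 1** ([1]). A mapping $p_{Y|X^n}$ is *private* if $Y$ is independent of $X_i$ for every $i\in[n]$. The *synergistic disclosure capacity* $I_s(W,X^n)$ is the supremum of $I(W;Y)$ over private mappings, where $W-X^n-Y$ is a Markov chain.

We take $Y$ to have a finite alphabet of unrestricted size. This loses nothing here or in Definition 2 below: mutual information is the supremum over finite quantizations, and quantizing $Y$ preserves independence and the Markov chain.

A mapping from a finite random variable $Z$ to $Y$ is the same thing as a finite convex combination of pmfs
$$p_Z=\sum_y u_y\,q_y. \tag{1}$$
Given the mapping, take $u_y=p_Y(y)$ and $q_y=p_{Z|Y}(\cdot|y)$. Given the combination, take $p_{Y|Z}(y|z)=u_yq_y(z)/p_Z(z)$, which has these output probabilities and posteriors.

## III. The optimal mapping for a finite dataset

In this section $p_{W,X^n}$ is arbitrary. The idea is that of [1] and [5]; we only dispense with the singular value decomposition and the support lemma.

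**Lemma 1.** Let $f$ be concave on a polytope with vertices $v_1,\dots,v_K$. For every convex combination $\sum_y w_ys_y$ of points of the polytope, there is a convex combination $\sum_ku_kv_k$ with the same value such that $\sum_ku_kf(v_k)\le\sum_yw_yf(s_y)$.

*Proof.* Write each $s_y$ as a convex combination $\sum_k\lambda_{yk}v_k$, set $u_k=\sum_yw_y\lambda_{yk}$, and apply concavity to each $s_y$. ∎

Let $\mathbf P$ be the linear map that sends a pmf on the support of $X^n$ to its $n$ marginals. Let $v_1,\dots,v_K$ be the vertices of the polytope $\mathbb S$ of pmfs $q$ with $\mathbf Pq=\mathbf Pp_{X^n}$. Write $\mathbf P_{W|X^n}$ for the channel matrix from $X^n$ to $W$.

**Theorem 1** ([1, Theorem 1 and Proposition 3]). We have
$$I_s(W,X^n)=H(W)-\min\Big\{\sum_ku_kH(\mathbf P_{W|X^n}v_k)\ :\ u\ge0,\ \sum_ku_kv_k=p_{X^n}\Big\}.$$
Any minimizer gives an optimal mapping through (1), and $\dim\operatorname{Null}(\mathbf P)+1$ outputs suffice.

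*Proof.* A mapping is private exactly when all its posteriors $q_y$ lie in $\mathbb S$, and $H(W|Y)=\sum_yp_Y(y)H(\mathbf P_{W|X^n}q_y)$. By Lemma 1, every private mapping yields a feasible $u$ of cost at most $H(W|Y)$. By (1), every feasible $u$ yields a private mapping for which $H(W|Y)$ equals the cost. This proves the formula.

The feasible set is a nonempty polytope, so one of its vertices $u$ is optimal. The $v_k$ with $u_k>0$ are linearly independent, since otherwise $u$ could be perturbed in two opposite directions. They lie in $\mathbb R\,p_{X^n}+\operatorname{Null}(\mathbf P)$, which bounds their number. ∎

## IV. The limit for large datasets

From now on $p_{X^n|W}(x^n|w)=\prod_{i=1}^n p_{X|W}(x_i|w)$, and $X$ denotes a generic sample.

### A. Preliminaries

Let
$$\Theta=p_{X|W}(\cdot|W).$$
This is a random vector with values in a finite set $\mathcal T\subset\mathcal P(\mathcal X)$. It is the variable called $\tilde W$ in [1], where it is taken from [9]. Given $W$, the samples are i.i.d. with pmf $\Theta$, so $W-\Theta-X^n$ is a Markov chain. As $\Theta$ is a function of $W$, every $Y$ generated from $X^n$ satisfies
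$$I(W;Y)=I(\Theta;Y). \tag{2}$$

**Definition 2** ([1]). $C_1(0)$ is the supremum of $I(\Theta;Y)$ over mappings $p_{Y|\Theta}$ for which $Y$ is independent of $X$ in the Markov chain $X-\Theta-Y$.

In this chain, $p_{X|Y}(\cdot|y)=\mathbb E[\Theta|Y=y]$. Hence the constraint in Definition 2 says that $\Delta(Y)=0$, where
$$\Delta(Y)=\mathbb E\,\big\|\mathbb E[\Theta|Y]-p_X\big\|^2 .$$

**Lemma 2.** The set $\mathcal R$ of pairs $\big(I(\Theta;Y),\Delta(Y)\big)$, over all finite $Y$ jointly distributed with $\Theta$, is compact.

*Proof.* Consider the continuous function
$$F(q)=\Big(q,\ H(\Theta)-H(q),\ \Big\|\sum_{\theta\in\mathcal T}q(\theta)\,\theta-p_X\Big\|^2\Big),\qquad q\in\mathcal P(\mathcal T).$$
The convex hull of a compact subset of Euclidean space is compact [10, Theorem 17.2], so the convex hull of the range of $F$ is compact. By (1), $\mathcal R$ is the slice of this hull on which the first component equals $p_\Theta$. ∎

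In particular, the supremum defining $C_1(0)$ is attained:
$$C_1(0)=\max\{a:(a,0)\in\mathcal R\}. \tag{3}$$

### B. Asymptotic analysis

**Theorem 2** ([1, Theorem 3]). For every $p_{W,X}$ on finite alphabets, $I_s(W,X^n)$ converges as $n\to\infty$, and its limit is $C_1(0)$.

*Proof.* Let $\pi_n=\frac1n\sum_{i=1}^n e_{X_i}$ be the empirical pmf of the dataset. Given $\Theta$, the vectors $e_{X_i}$ are independent, with mean $\Theta$ and total variance $1-\|\Theta\|^2$. Therefore
$$\mathbb E\|\pi_n-\Theta\|^2\le\frac1n. \tag{4}$$

*Converse.* If $Y$ is independent of each $X_i$, then $\mathbb E[e_{X_i}|Y]=p_X$ for each $i$, and so $\mathbb E[\pi_n|Y]=p_X$. Jensen's inequality and (4) give
$$\Delta(Y)=\mathbb E\,\big\|\mathbb E[\Theta-\pi_n|Y]\big\|^2\le\frac1n. \tag{5}$$
For each $n$, choose a private mapping whose output $Y_n$ comes within $1/n$ of the capacity. By (2) and (5), a subsequence of the points $\big(I(\Theta;Y_n),\Delta(Y_n)\big)\in\mathcal R$ converges to $(\limsup_n I_s,\,0)$. This point lies in $\mathcal R$ by Lemma 2, so $\limsup_nI_s\le C_1(0)$ by (3).

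*Achievability.* Fix a mapping $p_{Y^*|\Theta}$ that attains $C_1(0)$. The curator draws $\Theta'$ from the posterior $p_{\Theta|X^n}(\cdot|X^n)$, feeds $\Theta'$ to this mapping, and releases the output $Y$. By construction,
$$(X^n,\Theta')\ \text{ has the same distribution as }\ (X^n,\Theta). \tag{6}$$
Thus $(X_i,\Theta',Y)$ is distributed as $(X,\Theta,Y^*)$, and $Y$ is exactly independent of each $X_i$.

By (6), the bound (4) also holds with $\Theta'$ in place of $\Theta$. The triangle inequality then gives $\mathbb E\|\Theta-\Theta'\|^2\le4/n$. If $d>0$ is a lower bound on the distance between distinct points of $\mathcal T$, it follows that
$$\Pr\{\Theta\ne\Theta'\}\le\frac{4}{nd^2}. \tag{7}$$
The pair $(\Theta',Y)$ is distributed as $(\Theta,Y^*)$ for every $n$. By (7), the pmf of $(\Theta,Y)$ therefore converges to that of $(\Theta,Y^*)$. The alphabets are finite and fixed, so $I(\Theta;Y)\to I(\Theta;Y^*)=C_1(0)$. With (2), this gives $\liminf_nI_s\ge C_1(0)$. ∎

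The limit without privacy constraints, which [1] proves first, now follows at once. Let $C_X(W)$ be the least entropy of a function $U$ of $W$ such that $X-U-W$ is a Markov chain. The variable $\Theta$ is such a function, and any such $U$ determines $\Theta=p_{X|U}(\cdot|U)$. Hence $C_X(W)=H(\Theta)$.

**Corollary 2.1** ([1, Theorem 2]). $\lim_{n\to\infty}I(W;X^n)=C_X(W)$.

*Proof.* By (2) and data processing, $I(\Theta;\Theta')\le I(W;X^n)\le H(\Theta)$. By (7), $I(\Theta;\Theta')\to H(\Theta)$. ∎

**Remark 1.** The bound (5) does not require $Y$ to be generated from $X^n$ alone. The converse therefore also covers the quantity $J(W,X^n)$ of [1], the largest $I(\Theta;Y)$ when the curator sees both $\Theta$ and $X^n$. Since $J\ge I_s$, we obtain $J(W,X^n)\to C_1(0)$ as well.

**Example 1.** Let $W$ be uniform on $\{\frac14,\frac12,\frac34\}$, and let the samples be Bernoulli$(W)$. The posteriors allowed in Definition 2 are $(a,1-2a,a)$ with $0\le a\le\frac12$. Splitting them into the two endpoints of this segment shows that $Y^*=\mathbf 1\{W=\frac12\}$ is optimal, so $C_1(0)=\log3-\frac23$. The mapping in the proof releases one bit, equal to 1 with probability $\Pr\{W=\frac12\,|\,X^n\}$. It is private for every $n$, since
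$$\Pr\{Y=1\,|\,X_i\}=\Pr\{W=\tfrac12\,|\,X_i\}=\tfrac13.$$

The estimates (5) and (7) also give a speed of convergence, which [1] does not provide.

**Proposition 1.** There is a constant $L$, depending only on $p_{W,X}$, such that for all $n\ge2$,
$$-\frac{L\log n}{n}\le I_s(W,X^n)-C_1(0)\le\frac{L}{\sqrt n}.$$

*Proof.* See the Appendix. ∎

## V. Conclusions

The limit theorem of [1] follows from the mean-square error of the empirical distribution. The same bound shows that a posterior sample can stand in for the latent parameter, and that protecting every observed sample nearly enforces the single-letter constraint. We have not determined whether the order $n^{-1/2}$ in Proposition 1 can be improved.

## Appendix: Proof of Proposition 1

*Lower bound.* For the mapping in the achievability proof,
$$C_1(0)=I(\Theta';Y)\le I(\Theta;Y)+H(\Theta'|\Theta)\le I_s+H(\Theta'|\Theta).$$
By Fano's inequality and (7), the last term is $O(n^{-1}\log n)$.

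*Upper bound.* We adapt the LP treatment of total variation leakage in [11]. Put $m(q)=\sum_\theta q(\theta)\theta$, and let $(v_k,t_k)$, $k\in[K]$, be the vertices of the polytope
$$\mathbb B=\{(q,t):\ q\in\mathcal P(\mathcal T),\ \|m(q)-p_X\|_\infty\le t\le1\}.$$
On the polytope $\mathbb U=\{u\ge0:\sum_ku_kv_k=p_\Theta\}$, define the affine functions
$$a(u)=H(\Theta)-\sum_ku_kH(v_k),\qquad \tau(u)=\sum_ku_kt_k\ge0.$$
If $\tau(u)=0$, then $m(v_k)=p_X$ whenever $u_k>0$, so $a(u)\le C_1(0)$ by (1) and (3). Since $\mathbb U$ has finitely many vertices, there is an $L\ge0$, independent of $n$, such that
$$a(u)\le C_1(0)+L\,\tau(u) \tag{8}$$
at every vertex. Both sides are affine, so (8) holds throughout $\mathbb U$.

Now let $Y$ be the output of a private mapping, and let $q_y=p_{\Theta|Y}(\cdot|y)$. Apply Lemma 1 with $f(q,t)=H(q)$ to the points $\big(q_y,\|m(q_y)-p_X\|_\infty\big)\in\mathbb B$, weighted by $p_Y(y)$. It gives $u\in\mathbb U$ with $a(u)\ge I(\Theta;Y)$ and, by (5),
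$$\tau(u)=\mathbb E\,\big\|\mathbb E[\Theta|Y]-p_X\big\|_\infty\le\sqrt{\Delta(Y)}\le n^{-1/2}.$$
Then (2) and (8) give $I(W;Y)\le C_1(0)+L/\sqrt n$. Enlarging $L$ if necessary gives both bounds. ∎
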